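\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\DeclareMathOperator{\len}{len}

\begin{document}

\title{A short proof that geodesic length is superlinear in 2$D$ critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In critical first-passage percolation on $\mathbb{Z}^2$, the edge-weights are i.i.d., nonnegative, and equal to zero with probability $1/2$. Damron and Tang proved that for some $s>1$ and $c>0$, every geodesic from $0$ to $x$ has more than $\|x\|_1^s$ edges, except with probability $O(e^{-\|x\|_1^c})$. We give a short proof, in which $c$ can be any number in $(0,1)$. It rests on the observation that a geodesic cannot pass through a box surrounded by a closed dual circuit and, farther out, by an open circuit. The only outside input is the Russo-Seymour-Welsh bound for circuits in annuli. Near-critical percolation, arm events, passage time estimates and capacities are not needed.
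\end{abstract}

\section{Introduction}

\subsection{Main result}

First-passage percolation (FPP) is a model of a random metric that goes back to Hammersley and Welsh \cite{HW}. Give the nearest-neighbor edges of $\mathbb{Z}^2$ i.i.d.\ weights $(t_e)$ with distribution function $F$. The passage time of a lattice path $\Gamma$ is $T(\Gamma)=\sum_{e\in\Gamma}t_e$, and $\Gamma$ is a \emph{geodesic} if no path with the same endpoints has smaller passage time. For nonnegative weights, any two vertices are a.s.\ joined by a geodesic \cite{WR}. We write $N_{0,x}$ for the least number of edges in a geodesic from $0$ to $x$.

The size of $N_{0,x}$ depends on how $F(0)$ compares with $1/2$, the threshold for bond percolation. It is of order $\|x\|_1$ both when $F(0)<1/2$ (see \cite{ADH}) and when $F(0)>1/2$ \cite{Zhang}. This paper concerns the critical case
\begin{equation}\label{eq: critical}
F(0^-)=0 \quad\text{and}\quad F(0)=1/2,
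\end{equation}
for which Kesten \cite[p.~259]{aspects} asked whether the growth is superlinear. Damron and Tang \cite{DT} showed that it is, with a power-law lower bound and a stretched exponential error. An upper bound on geodesic length, for a large class of critical $F$, was found later by Bates, Harper, Shen and Sorensen \cite{BHSS}.

We give a new proof of the Damron-Tang theorem, in the following slightly stronger form.

\begin{thm}\label{thm: main}
Assume \eqref{eq: critical}. For every $c\in(0,1)$ there are $s>1$ and $C<\infty$ such that
\begin{equation}\label{eq: main}
\mathbb{P}\left(N_{0,x}\leq \|x\|_1^s\right)\leq C\exp\left(-\|x\|_1^c\right) \quad\text{for all nonzero } x\in\mathbb{Z}^2.
\end{equation}
\end{thm}

The main theorem of \cite{DT} is \eqref{eq: main} for some $c>0$, with $C=1/c$. To recover it, apply Theorem~\ref{thm: main} with $c=1/2$ and then lower $c$ to $\min\{1/2,1/C\}$. One cannot take $c=1$, because a given path from $0$ to $x$ with $\|x\|_1$ edges has zero passage time with probability $2^{-\|x\|_1}$.

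We close this section by comparing the argument with earlier ones. The proof in \cite{DT} adapts the method of Aizenman and Burchard \cite{AB}, who showed that a curve is long if it seldom runs straight through thin cylinders. That method needs crossings of separated cylinders to behave like independent events, which is not evident for geodesics. Damron and Tang get around this by comparing passage times. They bound the time to cross an annulus using near-critical percolation and moment estimates for four-arm events, building on \cite{DLW,kiss}, and they show that a geodesic with many straight runs would exceed this bound. A capacity estimate from \cite{AB} and a block argument modeled on Pisztora's \cite{P} then give the theorem.

Our main point is that independent obstacles are available after all (Lemma~\ref{lem: shield}). They depend only on which edges have weight zero, so the values of the positive weights never enter. They are a percolation counterpart of the events comparing distances around and across annuli that Miller and Qian \cite{MQ} and Fan and Goswami \cite{FG} use to reroute geodesics in Liouville quantum gravity; the latter authors also combine such events with \cite{AB}. That random holes on all scales make paths long was shown for fractal percolation by Chayes \cite{Chayes}. The multiscale scheme we use, in which one extra piece is gained on at least half of the scales, is due to Aizenman and Burchard \cite[Sections~5, 6]{AB}. We prove what we need of it directly, following one nested sequence of shortest arcs in place of their capacity estimate.

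\subsection{Notation and tools from percolation}

For $\ell>0$ let $B(\ell)=[-\ell,\ell]^2$, and write $|\cdot|$ for the Euclidean norm. The edges \emph{in} a set are those with both endpoints in it. An edge $e$ is \emph{open} if $t_e=0$ and \emph{closed} otherwise, and the edge of the dual lattice $\mathbb{Z}^2+(1/2,1/2)$ that crosses $e$ has the same state as $e$. By \eqref{eq: critical}, the open edges form a critical bond percolation.

We view a lattice path $\Gamma$ as a curve traversed at unit speed, so that its length is its number of edges $\#\Gamma$. An \emph{arc} $\sigma$ of $\Gamma$ is its restriction to a closed time interval; the endpoints of $\sigma$ need not be vertices. We write $\len(\sigma)$ for the length of $\sigma$, and call the Euclidean distance between its endpoints its \emph{span}. Arcs are \emph{non-overlapping} if their time intervals have disjoint interiors. A \emph{circuit} is a simple closed curve made of edges of the lattice or of its dual.

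Two standard facts will be used.
\begin{itemize}
\item (Russo-Seymour-Welsh; see \cite[Sec.~11.7]{grimmett}.) There is $\rho\in(0,1)$ such that for all integers $\ell\geq1$,
\begin{equation}\label{eq: RSW}
\begin{aligned}
\mathbb{P}\big(B(3\ell)\setminus B(2\ell) \text{ contains an open circuit around } 0\big)&\geq\rho,\\
\mathbb{P}\big(B(2\ell)\setminus B(\ell) \text{ contains a closed dual circuit around } 0\big)&\geq\rho.
\end{aligned}
\end{equation}
\item If $n$ independent events each have probability at most $\epsilon\leq1$, then by a union bound,
\begin{equation}\label{eq: half}
\mathbb{P}(\text{at least } n/2 \text{ of them occur})\leq\binom{n}{\lceil n/2\rceil}\epsilon^{\lceil n/2\rceil}\leq(2\sqrt{\epsilon})^n.
\end{equation}
\end{itemize}

\subsection{Sketch of proof and outline of paper}

When both circuits in \eqref{eq: RSW} are present, they shield the box $B(\ell)$ from geodesics: crossing the inner circuit takes positive time, while going around along the outer one takes none. Fix a large integer $K$ and consider an arc of a geodesic, of span $Kr$, through a vertex $z$. It always contains $K$ non-overlapping arcs of span $r$. However, there is room for order $\sqrt K$ independent shields of size about $\sqrt K\,r$ along each ray from $z$, so it is very likely that every ray is blocked within distance $Kr/2$. In that case the arc must make a detour, and by Pythagoras' theorem it contains $K+1$ arcs of span $r$.

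In Section~\ref{sec: block} we apply this on the scales $r=K^k$ for $k<n$. Gaining a factor $1+1/K$ on half of them shows that an arc of span $K^n$ has superlinear length, unless it contains one of a very sparse set of exceptional vertices. In Section~\ref{sec: argument} we use this estimate in many concentric annuli between $0$ and $x$, and independence gives Theorem~\ref{thm: main}.

\section{Block estimate}\label{sec: block}

The goal of this section is the following bound.

\begin{thm}\label{thm: block}
For every $A>0$ there are an integer $K\geq2$, a number $\delta>0$, and events $E_n(z)$, for $n\geq1$ and $z\in\mathbb{Z}^2$, with these properties.
\begin{enumerate}
\item $E_n(z)$ is determined by the edges in $z+B(K^n)$, and $\mathbb{P}(E_n(z))\leq K^{-An}$.
\item Let $\Gamma$ be a geodesic and $\sigma$ an arc of $\Gamma$ of span $K^n$. Suppose that for each vertex $z$ of $\sigma$, the event $E_n(z)$ fails and $z+B(K^n)$ contains neither endpoint of $\Gamma$. Then
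\[
\len(\sigma)\geq K^{(1+\delta)n}.
\]
\end{enumerate}
\end{thm}

We construct the obstacles in Section~\ref{sec: shields}, show in Section~\ref{sec: good} that they are likely to block all directions, and measure the resulting detour in Section~\ref{sec: detours}. The scales are combined in Section~\ref{sec: block_proof}.

\subsection{Geodesics avoid shielded boxes}\label{sec: shields}

\begin{defi}
For an integer $\ell\geq1$, a vertex $v$ is \emph{$\ell$-shielded} if there are an open circuit around $v$ in $v+(B(3\ell)\setminus B(2\ell))$ and a closed dual circuit around $v$ in $v+(B(2\ell)\setminus B(\ell))$.
\end{defi}

This event is determined by the edges in $v+B(3\ell)$. The two circuits depend on disjoint sets of edges, so by \eqref{eq: RSW} it has probability at least $\rho^2$.

\begin{lem}\label{lem: shield}
If $v$ is $\ell$-shielded, then a geodesic with both endpoints outside $v+B(3\ell)$ does not meet $v+B(\ell)$.
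\end{lem}

\begin{proof}
Suppose that such a geodesic $\Gamma$ visits a point of $v+B(\ell)$. Then it meets the open circuit both before and after this visit; let $p$ and $q$ be its first and last vertices on that circuit. The part of $\Gamma$ from $p$ to $q$ starts outside $v+B(2\ell)$ and enters $v+B(\ell)$. It therefore crosses the closed dual circuit and has positive passage time. Replacing it by a path from $p$ to $q$ along the open circuit strictly decreases $T(\Gamma)$, a contradiction.
\end{proof}

\subsection{Good scales}\label{sec: good}

Let $m$ be a positive multiple of $60$, to be chosen in Section~\ref{sec: block_proof}, and put $K=m^2$. The set $Y=\mathbb{Z}^2\cap\partial B(20m)$, which has $160m$ points, will serve as our set of directions.

\begin{defi}
Let $z\in\mathbb{Z}^2$, let $k\geq0$ be an integer, and write $r=K^k$. Scale $k$ is \emph{good at $z$} if for every $y\in Y$, at least one of the vertices
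\[
z+jry,\qquad j=1,\ldots,m/60,
\]
is $3mr$-shielded. Otherwise it is \emph{bad at $z$}.
\end{defi}

The shield at $z+jry$ is determined by the edges in the box $Q_{j,y}=z+jry+B(9mr)$. Each point $u$ of this box satisfies
\[
(20j-9)mr\leq\|u-z\|_\infty\leq(20j+9)mr.
\]
So for fixed $y$ the boxes $Q_{j,y}$ are pairwise disjoint. Since $20j+9\leq m/3+9\leq m$, we also have
\begin{equation}\label{eq: contained}
Q_{j,y}\subset z+\big(B(K^{k+1})\setminus B(K^k)\big).
\end{equation}

\begin{lem}\label{lem: good}
For fixed $z$, the events $\{\text{scale $k$ is bad at $z$}\}$, $k\geq0$, are independent, and each has probability at most
\[
\epsilon_m:=160m\,(1-\rho^2)^{m/60}.
\]
\end{lem}

\begin{proof}
The annuli in \eqref{eq: contained} are disjoint for different $k$, which gives independence. For fixed $k$ and $y$, the $m/60$ shields depend on disjoint boxes, so all of them are absent with probability at most $(1-\rho^2)^{m/60}$. Now sum over $y\in Y$.
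\end{proof}

\subsection{Good scales force detours}\label{sec: detours}

We first note that for any $r>0$,
\begin{equation}\label{eq: cut}
\text{an arc of span $d$ contains $\lfloor d/r\rfloor$ non-overlapping arcs of span $r$.}
\end{equation}
Indeed, walk along the arc and cut it whenever the distance from the previous cut (initially, from the starting point) reaches $r$. After $i$ cuts the remaining arc has span at least $d-ir$, so there is a further cut as long as $i<\lfloor d/r\rfloor$. At a good scale we gain one more arc.

\begin{lem}\label{lem: detour}
Suppose that scale $k$ is good at $z$, and write $r=K^k$. Let $\Gamma$ be a geodesic with both endpoints outside $z+B(Kr)$. Then every arc $\tau$ of $\Gamma$ that has span $Kr$ and passes through $z$ contains $K+1$ non-overlapping arcs of span $r$.
\end{lem}

\begin{proof}
Label the endpoints of $\tau$ as $a$ and $b$ in such a way that $|b-z|\geq Kr/2$. Let $y'$ be the point of $\partial B(20m)$ that is a positive multiple of $b-z$, and choose $y\in Y$ with $|y-y'|\leq1/2$. As scale $k$ is good at $z$, there is $j\in\{1,\ldots,m/60\}$ such that $v=z+jry$ is $3mr$-shielded. Put $v'=z+jry'$ and $h=|v'-z|$. Since $|y'|\leq30m$,
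\[
h\leq Kr/2\qquad\text{and}\qquad|v-v'|\leq jr/2\leq mr.
\]
In particular, $v'$ lies on the segment from $z$ to $b$. By continuity, the part of $\tau$ between $z$ and $b$ contains a point $u$ whose orthogonal projection onto the line through $z$ and $b$ is $v'$.

By \eqref{eq: contained}, the endpoints of $\Gamma$ are outside $v+B(9mr)$. Lemma~\ref{lem: shield} then gives $|u-v|>3mr$, and so $|u-v'|>2mr$. Using $m^2=K\geq9$ and $6hr\leq3Kr^2$, we find
\[
|u-z|^2=h^2+|u-v'|^2>h^2+4Kr^2\geq(h+3r)^2.
\]
Moreover $|b-u|\geq|b-v'|=|b-z|-h$. Hence
\[
|z-a|+|u-z|+|b-u|>|z-a|+|b-z|+3r\geq(K+3)r.
\]
Cut $\tau$ at $z$ and at $u$, and apply \eqref{eq: cut} to each of the three pieces. Rounding down loses less than one arc per piece, so we obtain more than $K$ non-overlapping arcs of span $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: block}}\label{sec: block_proof}

Since $\epsilon_m$ decays exponentially in $m$, we may fix $m$ so large that $2\sqrt{\epsilon_m}\leq m^{-2A}=K^{-A}$. Define $\delta>0$ by $K^{2\delta}=1+1/K$, and set
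\[
E_n(z)=\{\text{at least $n/2$ of the scales $0,\ldots,n-1$ are bad at $z$}\}.
\]
Item 1 follows from \eqref{eq: contained}, Lemma~\ref{lem: good} and \eqref{eq: half}.

For item 2, put $\sigma_n=\sigma$. For $k=n-1,\ldots,0$ in turn, let $\sigma_k$ be a \emph{shortest} arc of span $K^k$ contained in $\sigma_{k+1}$; one exists by \eqref{eq: cut} and compactness. The arc $\sigma_0$ has length at least $1$, so it contains a vertex $z$, and this vertex lies on every $\sigma_k$.

By \eqref{eq: cut}, the arc $\sigma_{k+1}$ contains $K$ non-overlapping arcs of span $K^k$. If scale $k$ is good at $z$, then by Lemma~\ref{lem: detour} it contains $K+1$ of them. None of these is shorter than $\sigma_k$, so
\[
\len(\sigma_{k+1})\geq
\begin{cases}
(K+1)\len(\sigma_k)&\text{if scale $k$ is good at $z$},\\
K\len(\sigma_k)&\text{otherwise.}
\end{cases}
\]
Because $E_n(z)$ fails, more than $n/2$ of these scales are good at $z$. Multiplying the inequalities gives
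\[
\len(\sigma)\geq K^n(1+1/K)^{n/2}=K^{(1+\delta)n},
\]
which is item 2.\qed

\section{Block argument: proof of Theorem~\ref{thm: main}}\label{sec: argument}

Fix $c\in(0,1)$ and put $\alpha=(1-c)/2$. Take $K$, $\delta$ and the events $E_n(z)$ from Theorem~\ref{thm: block} with $A=3/\alpha$, and let $s=1+\alpha\delta/2$. Write $L=\|x\|_\infty$, so that $\|x\|_1\leq2L$. It is enough to prove \eqref{eq: main} for large $L$, since the finitely many remaining $x$ can be absorbed into $C$.

Choose $n\geq1$ so that $R=K^n$ satisfies $L^\alpha\leq R<KL^\alpha$, and set $M=\lfloor L/(5R)\rfloor-1$. Since $1-\alpha>c$, for large $L$ we have
\begin{equation}\label{eq: M}
M\geq\frac{L}{10R}\geq\frac{L^{1-\alpha}}{10K}\geq\|x\|_1^c.
\end{equation}
For $i=1,\ldots,M$, define the annulus
\[
\mathrm{Ann}_i=\{u\in\mathbb{R}^2:(5i-1)R\leq\|u\|_\infty\leq(5i+1)R\},
\]
and let $H_i$ be the event that $E_n(z)$ occurs for some vertex $z\in\mathrm{Ann}_i$. The enlarged annuli $\mathrm{Ann}_i+B(R)$ are pairwise disjoint and contain neither $0$ nor $x$. By item 1 of Theorem~\ref{thm: block}, the events $H_i$ are therefore independent, and for large $L$,
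\[
\mathbb{P}(H_i)\leq(2L+1)^2R^{-A}\leq(2L+1)^2L^{-3}\leq1/36.
\]
Combining this with \eqref{eq: half} and \eqref{eq: M},
\begin{equation}\label{eq: few}
\mathbb{P}(\text{at least $M/2$ of the events $H_i$ occur})\leq3^{-M}\leq\exp\left(-\|x\|_1^c\right).
\end{equation}

Suppose now that fewer than $M/2$ of the $H_i$ occur, and let $\Gamma$ be any geodesic from $0$ to $x$. Let $\tau_i$ be the arc of $\Gamma$ that starts at its first visit to $\partial B(5iR)$ and stops on first reaching Euclidean distance $R$ from that point. This arc exists because $L\geq5iR+5R$. It has span $R$ and lies in $\mathrm{Ann}_i$, so the $\tau_i$ are disjoint. Whenever $H_i$ fails, item 2 of Theorem~\ref{thm: block} gives $\len(\tau_i)\geq R^{1+\delta}$. Thus, by \eqref{eq: M},
\[
\#\Gamma\geq\frac{M}{2}R^{1+\delta}\geq\frac{LR^\delta}{20}\geq\frac{L^{1+\alpha\delta}}{20}>(2L)^s\geq\|x\|_1^s
\]
for large $L$. So $N_{0,x}>\|x\|_1^s$ outside the event in \eqref{eq: few}, and Theorem~\ref{thm: main} follows.\qed

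\begin{thebibliography}{99}

\bibitem{AB}
M. Aizenman and A. Burchard. (1999). H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} {\bf 99}, 419--453.

\bibitem{ADH}
A. Auffinger, M. Damron, and J. Hanson. (2017). \emph{50 years of first-passage percolation.} University Lecture Series 68, American Mathematical Society.

\bibitem{BHSS}
E. Bates, D. Harper, X. Shen, and E. Sorensen. (2023). An upper bound on geodesic length in 2D critical first-passage percolation. \emph{arXiv}:2309.04454.

\bibitem{Chayes}
L. Chayes. (1996). On the length of the shortest crossing in the super-critical phase of Mandelbrot's percolation process. \emph{Stoch. Proc. Appl.} {\bf 61}, 25--43.

\bibitem{DLW}
M. Damron, W.-K. Lam, and X. Wang. (2017). Asymptotics for 2D critical first passage percolation. \emph{Ann. Probab.} {\bf 45}, 2941--2970.

\bibitem{DT}
M. Damron and P. Tang. (2019). Superlinearity of geodesic length in 2D critical first-passage percolation. In \emph{Sojourns in Probability Theory and Statistical Physics II}, Springer. \emph{arXiv}:1610.02593.

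\bibitem{FG}
Z. Fan and S. Goswami. (2022). Roughness of geodesics in Liouville quantum gravity. \emph{arXiv}:2205.00676.

\bibitem{grimmett}
G. R. Grimmett. (1999). \emph{Percolation.} 2nd edition, Springer, Berlin.

\bibitem{HW}
J. Hammersley and D. Welsh. (1965). First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Proc. Internat. Res. Semin., Statist. Lab., Univ. California, Berkeley}, 61--110, Springer, New York.

\bibitem{aspects}
H. Kesten. (1986). Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, 125--264, Springer, Berlin.

\bibitem{kiss}
D. Kiss. (2014). Large deviation bounds for the volume of the largest cluster in 2D critical percolation. \emph{Electron. Commun. Probab.} {\bf 19}, 1--11.

\bibitem{MQ}
J. Miller and W. Qian. (2020). The geodesics in Liouville quantum gravity are not Schramm-Loewner evolutions. \emph{Probab. Theory Related Fields} {\bf 177}, 677--709.

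\bibitem{P}
A. Pisztora. (2000). Scaling inequalities for shortest paths in regular and invasion percolation. Carnegie Mellon CNA preprint 00-CNA-001.

\bibitem{WR}
J. Wierman and W. Reh. (1978). On conjectures in first passage percolation theory. \emph{Ann. Probab.} {\bf 6}, 388--397.

\bibitem{Zhang}
Y. Zhang. (1995). Supercritical behaviors in first-passage percolation. \emph{Stoch. Proc. Appl.} {\bf 59}, 251--266.

\end{thebibliography}

\end{document}
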